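# SUBMERSIONS IN THIN TUBES AND THE HOMOTOPY PRINCIPLE FOR MAPS TO OKA MANIFOLDS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that holomorphic submersions from $n$-dimensional Stein manifolds to an arbitrary $q$-dimensional Oka manifold satisfy the homotopy principle with approximation when $n\ge 3q/2$ (theorem 1.1 and corollary 1.2). In particular, when $n\ge 2q-1$ every continuous map is homotopic to a holomorphic submersion, and this bound is sharp. The proof constructs submersions in thin tubes around a dominating map and then applies a local criterion for Runge approximation of submersions (theorem 1.4). This settles a problem of Forstnerič from 2004 for all target surfaces, and for all targets in the stated range. A second problem from the same paper is settled completely.

## 1. The results.

Throughout, $Y$ is a connected complex manifold of dimension $q\ge1$, and $d$ is the distance function of a complete Riemannian metric on $Y$. A *submersion* is always holomorphic. A map is given *near* a compact set if it is defined on an open neighborhood of the set, and it is *entire* if its domain is $\mathbf C^n$.

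The manifold $Y$ is an *Oka manifold* if every holomorphic map to $Y$, defined near a compact convex set in some $\mathbf C^m$, is a uniform limit on that set of entire maps. All subelliptic manifolds are Oka [F4]. Our main result shows that the approximation can preserve maximal rank.

**1.1 Theorem.** *Let $Y$ be an Oka manifold of dimension $q$ and let $n\ge 3q/2$. Every submersion to $Y$, defined near a compact convex set $K\subset\mathbf C^n$, is a uniform limit on $K$ of entire submersions $\mathbf C^n\to Y$.*

For certain special convex subsets of a cube, this conclusion is called *Property $S_n$* in [F2]. Problem 1 of that paper asks whether every subelliptic manifold has Property $S_n$ for all $n>q$.

The property was proved in [F1] for $\mathbf C^q$. It was extended in [F2] to projective spaces, Grassmannians, complements in these of algebraic sets of codimension at least two, and their unramified quotients. The algebraically subelliptic case is in [F3]. These proofs approximate by an algebraic map and then avoid its critical set by a Fatou–Bieberbach map. That method is unavailable for transcendental targets, and we know of no earlier result valid for all Oka manifolds of a given dimension $q\ge2$.

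Theorem 1.1 answers Problem 1 affirmatively when $q=2$, since then $n\ge3q/2$ just says $n>q$. For $q\ge3$ it gives the answer in the range $n\ge3q/2$. We do not decide the problem for $q<n<3q/2$; the first case left is $q=3$, $n=4$.

A *formal submersion* $X\to Y$ is a pair $(f,\iota)$, where $f$ is continuous and $\iota\colon TX\to f^*TY$ is a surjective map of complex vector bundles. Theorem 2.1 of [F2] states that the conclusion of the next corollary holds for every $Y$ with Property $S_n$. We therefore obtain a holomorphic counterpart of the Gromov–Phillips submersion theorem [P].

**1.2 Corollary.** *Let $X$ be a Stein manifold of dimension $n$ and $Y$ an Oka manifold of dimension $q$, with $n\ge3q/2$. Every formal submersion $(f,\iota)$ from $X$ to $Y$ is homotopic, through formal submersions, to the pair $(g,dg)$ of a submersion $g$. If $f$ is a submersion and $\iota=df$ near a compact $\mathcal O(X)$-convex set $K$, then $g$ can be chosen as close to $f$ on $K$ as desired.*

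**1.3 Corollary.** *If $n\ge2q-1$, every continuous map from an $n$-dimensional Stein manifold to a $q$-dimensional Oka manifold is homotopic to a submersion. For $n<2q-1$ this statement is false.*

Theorem 1.1 rests on the following criterion, which needs no lower bound on $n-q$ other than $1$.

**1.4 Theorem.** *For a connected complex manifold $Y$ and an integer $n>q$ the following are equivalent.*

(a) *Every submersion to $Y$, defined near a compact convex set $K\subset \mathbf C^n$, is a uniform limit on $K$ of entire submersions.*

(b) *$Y$ has Property $S_n$.*

(c) *Every point of $Y$ lies in the image of some entire submersion $\mathbf C^n\to Y$.*

(d) *For each $y\in Y$ there are a neighborhood $U$ of $0\in\mathbf C^n$ and a submersion $h\colon U\to Y$ with $h(0)=y$ such that, for every large $R$, $h$ is a uniform limit on $U$ of submersions defined on the ball of radius $R$.*

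Part (i) of the next corollary answers Problem 2 of [F2]. Part (ii) is the test case proposed there for Problem 1.

**1.5 Corollary.** (i) *If $Y$ has Property $S_n$ for some $n\ge q$, then it has Property $S_k$ for every $k>n$.*

(ii) *A connected complex Lie group of dimension $q$ has Property $S_n$ for every $n>q$.*

By [F5], every connected Oka manifold is the image of a holomorphic map from $\mathbf C^q$. With more variables the critical points can be removed.

**1.6 Corollary.** *For $n\ge3q/2$ the following are equivalent:* (a) *$Y$ is Oka;* (b) *$Y$ has Property $S_n$;* (c) *there is a surjective submersion $\mathbf C^n\to Y$.*

For example, each of the Oka K3 surfaces of [XZ] and [O] is the image of a submersion from $\mathbf C^3$. Local characterizations of the Oka property itself are the subject of [ADGWX]. We do not use that work, and we claim no priority for the implication (c) $\Rightarrow$ (a).

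Our strategy resembles that of Forstnerič, Løw and Øvrelid [FLØ]. They construct a holomorphic map in a tube and obtain the required properties by making the tube thin. They then remove the remaining defect by precomposing with a map close to the identity, which comes from solving $\bar\partial$-equations. Their tube surrounds a totally real submanifold, and their defect is the failure to preserve a differential form. Our tube surrounds the graph of a dominating map, and our defect is the mismatch between local extensions. Precomposition is essential in both settings, because it preserves maximal rank even where nothing is known about the size of the map. Their sharp $\mathcal C^k$ estimates are not needed here.

Section 2 contains preliminaries. In sect. 3 we prove two extension results, and in sect. 4 we deduce theorem 1.4. The construction in thin tubes is in sect. 5, and the remaining proofs are in sect. 6.

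## 2. Preliminaries.

We write $D(r)=\{\zeta\in\mathbf C\colon|\zeta|\le r\}$. Polydiscs are closed, and some of their radii may be zero.

The approximating maps will be uncontrolled on most of their domain. We therefore compare them by changes of variable and not by the distance in $Y$.

**Definition 1.** Let $K\subset\mathbf C^n$ be compact.

(a) A *sequence near $K$* is a sequence $F=(F_\nu)$ of submersions to $Y$, all defined on one neighborhood of $K$ for large $\nu$. It is *global* if every compact subset of $\mathbf C^n$ lies in the domain of $F_\nu$ for large $\nu$. A single submersion is regarded as a constant sequence.

(b) We write $F\sim F'$ *near $K$* if there are a neighborhood $U$ of $K$ and holomorphic maps $\beta_\nu\colon U\to\mathbf C^n$, tending uniformly to the identity, such that $F_\nu=F'_\nu\circ\beta_\nu$ on $U$ for large $\nu$.

(c) $F$ is *extendable on $K$* if $F\sim G$ near $K$ for some global sequence $G$.

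If $F$ is extendable on $K$, it is extendable on every compact subset of some neighborhood of $K$.

**2.1 Lemma.** (a) *The relation $\sim$ near $K$ is an equivalence relation. If $F\sim F'$ near $K$ and $F'$ converges uniformly near $K$, then $F$ converges uniformly near $K$ to the same limit.*

(b) *Let $\Phi\colon\mathbf C^n\to\mathbf C^n$ be locally biholomorphic. If $F\sim F'$ near $\Phi(K)$, then $F\circ\Phi\sim F'\circ\Phi$ near $K$. If $F$ is extendable on $\Phi(K)$, then $F\circ\Phi$ is extendable on $K$.*

(c) *If $K$ is convex and $F$ converges uniformly near $K$ to a submersion $f$, then $F\sim f$ near $K$.*

*Proof.* (a) By the Cauchy estimates, $\beta_\nu$ tends to the identity in $\mathcal C^1$ on compact subsets of $U$. On a fixed smaller neighborhood of $K$ the maps $\beta_\nu$ are therefore eventually injective, and their inverses tend to the identity. The assertions follow.

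(b) Choose $r>0$ such that $\Phi$ is injective on the ball $B(z,r)$ for every $z$ in a small compact neighborhood of $K$. For large $\nu$ there is a unique $\beta'_\nu(z)\in B(z,r)$ with $\Phi(\beta'_\nu(z))=\beta_\nu(\Phi(z))$. The maps $\beta'_\nu$ are holomorphic and tend to the identity, and $F_\nu\circ\Phi=F'_\nu\circ\Phi\circ\beta'_\nu$. For the last assertion, note that $G\circ\Phi$ is global whenever $G$ is.

(c) On a convex neighborhood of $K$ the bundle $\ker df$ has a holomorphic complement, which is trivial by Grauert's theorem. So there is a holomorphic $n\times q$ matrix $\tau(z)$ with $df_z\circ\tau(z)$ invertible. The map
$$(z,t)\mapsto\big(z,f(z+\tau(z)t)\big)$$
is biholomorphic from a neighborhood of $K\times\{0\}$ onto a neighborhood of the graph of $f$ over $K$. Near $K$ we thus have $F_\nu(z)=f(z+\tau(z)t_\nu(z))$, with $t_\nu$ holomorphic and tending to $0$. ♠

By (a) and (c), a submersion $f$ is extendable on a convex set $K$ if and only if it is the uniform limit of a global sequence on some neighborhood of $K$.

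We shall use the splitting lemma [F1, Theorem 4.1] in the following form. *Let $A,B\subset\mathbf C^n$ be compact sets such that*
$$A\cup B\ \text{ is convex},\qquad \overline{A\setminus B}\cap\overline{B\setminus A}=\emptyset. \tag{2.1}$$
*For every neighborhood $\widetilde C$ of $C=A\cap B$ there are neighborhoods $A',B',C'$ of $A,B,C$ with the following property. Every injective holomorphic map $\gamma\colon\widetilde C\to\mathbf C^n$ sufficiently close to the identity satisfies $\gamma=\beta\circ\alpha^{-1}$ on $C'$, where $\alpha$ and $\beta$ are injective holomorphic maps on $A'$ and $B'$ which tend to the identity as $\gamma$ does.*

**2.2 Lemma.** (Gluing) *Assume (2.1). Let $F^A$ and $F^B$ be sequences near $A$ and $B$, with $F^A\sim F^B$ near $A\cap B$. Then there is a sequence $F$ near $A\cup B$ such that $F\sim F^A$ near $A$ and $F\sim F^B$ near $B$.*

*Proof.* Write $F^A_\nu=F^B_\nu\circ\gamma_\nu$ near $A\cap B$, and split $\gamma_\nu=\beta_\nu\circ\alpha_\nu^{-1}$. For large $\nu$ the submersions $F^A_\nu\circ\alpha_\nu$ and $F^B_\nu\circ\beta_\nu$ are defined on fixed neighborhoods of $A$ and $B$. They agree on a fixed neighborhood of $A\cap B$, so together they define $F_\nu$. ♠

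The next lemma is standard.

**2.3 Lemma.** (A tube around a graph) *Let $f$ be a holomorphic map to $Y$, defined near a compact convex set $K\subset\mathbf C^m$. There is a holomorphic map $s(z,t)$ to $Y$, defined near $K\times\{0\}\subset\mathbf C^m\times\mathbf C^q$, such that $s(z,0)=f(z)$ and $\partial_ts$ is invertible.*

*Proof.* The graph of $f$ over a convex neighborhood of $K$ has a Stein neighborhood in $\mathbf C^m\times Y$ by [S]. The bundle $f^*TY$ is trivial. By Cartan's theorem B, a frame for it extends to $q$ holomorphic vector fields on that neighborhood, tangent to the fibers $\{z\}\times Y$. Follow their flows successively from $(z,f(z))$ for times $t_1,\dots,t_q$. ♠

## 3. Extending submersions one variable at a time.

In the first lemma we write $z=(\lambda,w)\in\mathbf C\times\mathbf C^{n-1}$, and we also use $\lambda$ for the projection to the first factor.

**3.1 Lemma.** *Let $K'\subset\mathbf C^n$ be compact and convex, let $\Delta\subset\lambda(K')$ be a compact convex set with nonempty interior, and put $K=K'\cap\lambda^{-1}(\Delta)$. Let $F$ be a sequence near $K$ which is extendable on the slice $K\cap\{\lambda=c\}$ for every $c\in b\Delta$.*

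(i) *For every $\epsilon>0$ there are a locally biholomorphic map $\Phi\colon\mathbf C^n\to\mathbf C^n$ with $|\Phi(z)-z|<\epsilon$ on $K$, and a sequence $F'$ near $K'$, such that $F'\sim F\circ\Phi$ near $K$.*

(ii) *Suppose that $\Delta=D(r)$ and $K=D(r)\times P$, and let $\rho>0$. There is an $M>r$ such that, for $K'=D(M+\rho)\times P$, the sequence $F'$ in* (i) *can be chosen extendable on $(c+D(\rho))\times P$ for every $c$ with $|c|=M$.*

*Proof.* We may assume that $0$ is an interior point of $\Delta$. Let $\Omega\supset K$ be the common domain of the $F_\nu$. For $Z\subset\mathbf C$ put $[Z]=K'\cap\lambda^{-1}(Z)$.

*Step 1: the comb.* The slice over a point $c\in b\Delta$ has a neighborhood $O\times W\subset\Omega$, with $O$ an open disc and $W$ convex, near whose closure $F$ is equivalent to a global sequence. By shrinking $O$ we arrange that $[O]\subset O\times W$.

Hence we can choose points $a_1,\dots,a_m$ in cyclic order on $b\Delta$, with $m\ge3$ and indices taken mod $m$, together with open sets $V_j=O_j\times W_j\subset\Omega$ and global sequences $G^j$, such that:

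- the closed arc $I_j\subset b\Delta$ from $a_j$ to $a_{j+1}$ lies in $O_j$;
- $[O_j]\subset V_j$, and $W_j$ is convex;
- $F\sim G^j$ near $\overline V_j$.

The rays $\{ta_j\colon t\ge1\}$ divide the complement of the interior of $\Delta$ into closed sectors $\Sigma_j$, where $\Sigma_j\cap\Delta=I_j$.

In case (ii) these choices do not depend on the size of $K'$. We then choose $M$ so large that the discs
$$E_j=Ma_j/|a_j|+D(3\rho+2)$$
are pairwise disjoint, miss $\Delta$, and each meet only their own ray. If only (i) is required, we put $E_j=\emptyset$.

Let $D(S)$ contain $\lambda(K')$ and all $E_j$ in its interior, and let $\ell_j$ be the part of the $j$-th ray in $D(S)$. Set
$$T_0=\Delta\cup\bigcup_j\ell_j,\qquad T=T_0\cup\bigcup_jE_j .$$
The compact set $T$ has connected complement.

*Step 2: compressing the teeth.* Pick $w_j$ with $(a_j,w_j)\in K$, and let $N$ be large. Define a continuous function $\psi_0\colon T\to[-N,0]$ as follows. It vanishes on $\Delta$, decreases from $0$ to $-N$ on the initial segment of $\ell_j$ of length $1/N$, and equals $-N$ on the rest of $\ell_j\cup E_j$. Put
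$$g_0=0\ \text{ on }\Delta,\qquad g_0=(1-e^{\psi_0})w_j\ \text{ on }\ell_j\cup E_j,\qquad \varphi_0(\lambda)=\int_0^\lambda e^{\psi_0(\zeta)}d\zeta,$$
where the integral is taken along a path in $T$. The map
$$\Phi_0(\lambda,w)=\big(\varphi_0(\lambda),\,e^{\psi_0(\lambda)}w+g_0(\lambda)\big)$$
is the identity on $K$.

We claim that, for large $N$,
$$\Phi_0([\ell_j\cup E_j])\subset V_{j-1}\cap V_j. \tag{3.1}$$
On this set the first component of $\Phi_0$ differs from $a_j$ by $O(1/N)$. The second component is $w_j+e^{\psi_0}(w-w_j)$. Over the initial segment of $\ell_j$, both $w$ and $w_j$ lie in the convex set $W_{j-1}\cap W_j$, and hence so does the second component. Over the remaining part it differs from $w_j$ by $O(e^{-N})$. This proves (3.1), and we fix such an $N$.

The functions $\psi_0$ and $g_0$ are locally constant in the interior of $T$. By Mergelyan's theorem we approximate them uniformly on $T$ by polynomials $\psi$ and $g$, and we set
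$$\Phi(\lambda,w)=\Big(\int_0^\lambda e^{\psi(\zeta)}d\zeta,\ e^{\psi(\lambda)}w+g(\lambda)\Big).$$
This entire map has Jacobian $e^{n\psi(\lambda)}\ne0$. Points of $T$ are joined to $0$ by paths in $T$ of bounded length, so $\Phi$ approximates $\Phi_0$ uniformly on $[T]$. If the approximation is close enough, then $|\Phi(z)-z|<\epsilon$ on $K$ and
$$\Phi([T])\subset\Omega,\qquad \Phi([T\cap\Sigma_j])\subset V_j,\qquad\Phi([E_j])\subset V_j. \tag{3.2}$$

*Step 3: filling the sectors.* For small $\eta\in(0,1)$ put
$$A=[\{\zeta\colon \operatorname{dist}(\zeta,T)\le\eta\}],\qquad B_j=[\{\zeta\in\Sigma_j\colon\operatorname{dist}(\zeta,T_0)\ge\eta/2\}],\qquad B=\bigcup_jB_j.$$
The sets $B_j$ are pairwise disjoint, and $A\cup B=K'$. We have $\operatorname{dist}(\lambda,T_0)<\eta/2$ on $A\setminus B$ and $\operatorname{dist}(\lambda,T_0)>\eta$ on $B\setminus A$. Thus (2.1) holds.

By (3.2) and compactness, $\Phi(A)\subset\Omega$ and $\Phi(A\cap B_j)\subset V_j$ when $\eta$ is small. Lemma 2.1(b) gives $F\circ\Phi\sim G^j\circ\Phi$ near $A\cap B_j$. Lemma 2.2 now provides a sequence $F'$ near $K'$ such that
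$$F'\sim F\circ\Phi\ \text{ near }A,\qquad F'\sim G^j\circ\Phi\ \text{ near }B_j .$$
Since $K\subset A$, this proves (i).

For (ii), let $|c|=M$ and $Z=c+D(\rho)$. If $\operatorname{dist}(Z,T_0)\ge1$, then $[Z]$ lies in one of the sets $B_j$, and $F'$ is extendable on it.

Otherwise some point $\zeta$ of some $\ell_j$ satisfies $|\zeta-c|\le\rho+1$. Then $|\zeta-Ma_j/|a_j||\le\rho+1$, so $Z\subset E_j$. By (3.2) we have $F'\sim F\circ\Phi\sim G^j\circ\Phi$ near $[E_j]$, and $F'$ is again extendable on $[Z]$. ♠

Lemma 3.1 enlarges the domain in one variable, at the price of losing control on the new slices in the other variables. Part (ii) allows us to recover extendability of those slices by a shear.

**3.2 Proposition.** *Let $n\ge2$, and let $f$ be a submersion near $\Pi=D(r_1)\times\dots\times D(r_n)$, where all $r_j>0$. Assume that $f$ is extendable on $\Pi\cap\{z_1=c\}$ whenever $|c|=r_1$. Then for every large $R$, $f$ is a uniform limit on $\Pi$ of submersions defined near $D(R)^n$.*

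*Proof.* Put $r_1'=r_1$. By compactness of the circle $|c|=r_1$, there are $r_j'>r_j$ for $j\ge2$ such that the hypotheses also hold for the polydisc with radii $r_j'$. Fix $R>\max r'_j$ and $\epsilon>0$, and set
$$\Pi_k=D(R)^{k-1}\times D(r_k')\times\dots\times D(r_n'),\qquad 1\le k\le n+1.$$
We construct sequences $F^k$ near $\Pi_k$ with two properties:

(1) $F^k$ converges uniformly near $\Pi$ to a map $f_k$, and $d(f_k,f)\le(k-1)\epsilon$ on $\Pi$;

(2) if $k\le n$, then $F^k$ is extendable on $\Pi_k\cap\{z_k=c\}$ whenever $|c|=r_k'$.

We begin with $F^1=f$. Suppose that $F^k$ is given and $k<n$. Apply lemma 3.1(ii) with $\lambda=z_k$ and $\rho=R$, where $P$ is the product of the other factors of $\Pi_k$. We obtain $M$, $\Phi$, and a sequence $F'$ near $\{|z_k|\le M+R\}\times P$.

We choose $\Phi$ so close to the identity that $\Phi(\Pi)$ lies in the open set where $F^k$ converges, and that $d(f_k\circ\Phi,f_k)<\epsilon/2$ on $\Pi$. By lemma 2.1(a), $F'$ converges uniformly near $\Pi$ to $f_k\circ\Phi$.

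For an integer $L\ge1$ consider the automorphism
$$\sigma(z)=z+M\,(z_{k+1}/r'_{k+1})^L\,e_k,$$
where $e_k$ is the $k$-th standard basis vector. It maps $\Pi_{k+1}$ into $\{|z_k|\le M+R\}\times P$. Hence $F^{k+1}=F'\circ\sigma$ is a sequence near $\Pi_{k+1}$.

If $|c|=r'_{k+1}$, then $\sigma$ maps the slice $\Pi_{k+1}\cap\{z_{k+1}=c\}$ into $(c'+D(R))\times P$, where $c'=M(c/r'_{k+1})^L$ has modulus $M$. Since $F'$ is extendable there, lemma 2.1(b) gives (2) for $F^{k+1}$.

On $\Pi$ we have $|\sigma(z)-z|\le M(r_{k+1}/r'_{k+1})^L$. So (1) holds for large $L$, with $f_{k+1}=f_k\circ\Phi\circ\sigma$.

For $k=n$ we apply lemma 3.1(i) with $\lambda=z_n$ and $K'=D(R)^n$, and we take $F^{n+1}=F'$. For large $\nu$, the map $F^{n+1}_\nu$ is a submersion near $D(R)^n$ within distance $(n+1)\epsilon$ of $f$ on $\Pi$. ♠

*Remarks on the construction.* Gluing submersions by a compositional splitting is the method of [F1] and [F2]. Extending a map along arcs and then filling the regions between them with dominating maps is familiar for one-dimensional sources [AF]. One-variable Runge approximation in a linear coordinate is also used in Kusakabe's localization theorem [K]. The additional points here are the discs $E_j$ and the shear $\sigma$, which together make the induction over the variables possible.

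## 4. Proof of theorem 1.4.

The implications (a) $\Rightarrow$ (b) and (c) $\Rightarrow$ (d) are immediate.

Assume (b), and let $y\in Y$. Composing an affine surjection of small norm with a local parametrization of $Y$, we get a submersion near the cube which takes the value $y$ at an interior point of a special convex set. Property $S_n$ allows approximation on that set by entire submersions [F2, sect. 2]. A close approximant takes the value $y$ by Rouché's theorem. This proves (c). The argument is also valid when $n=q$.

Now assume (d). We show that every submersion is extendable on every compact convex subset of its domain.

*Step 1: points.* Let $f$ be a submersion near $p$, and choose $h$ as in (d) for $y=f(p)$. By the rank theorem, $f=h\circ\gamma$ for a biholomorphic germ $\gamma$ with $\gamma(p)=0$. Take a ball $B$ about $p$ so small that $\gamma(B)$ is convex and relatively compact in $U$.

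By the Andersén–Lempert theorem [AL], $\gamma$ is a locally uniform limit on $B$ of automorphisms $\Psi_\mu$ of $\mathbf C^n$. Let $G$ be a global sequence converging to $h$ on $U$. For each large $\mu$, the sequence $G\circ\Psi_\mu$ is global and converges to $h\circ\Psi_\mu$ on a fixed smaller ball about $p$. A diagonal sequence shows that $f$ is extendable on $\{p\}$.

*Step 2: polydiscs.* We use induction on the number of positive radii of the polydisc $\Pi$. If there are none, step 1 applies. Otherwise we may assume that $\Pi$ is centered at $0$ and $r_1>0$.

Increase $r_1$ slightly, staying in the domain of $f$. By the induction hypothesis, $f$ is extendable on each slice $\{z_1=c\}$ over the new boundary circle. By compactness this remains true after all the other radii, including the zero ones, are increased by a small amount.

The resulting polydisc is a neighborhood of $\Pi$, and proposition 3.2 applies to it. Hence $f$ is extendable on $\Pi$.

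*Step 3: convex sets.* We prove the following statement by induction on $k$: *in any affine coordinates, every submersion defined near $C\times P$ is extendable on $C\times P$, where $C\subset\mathbf C^k$ is compact and convex and $P\subset\mathbf C^{n-k}$ is a polydisc.* The case $k=0$ is step 2.

Let $k\ge1$. Choose a compact convex polytope $C_0$ and a polydisc $P'$ which contain $C$ and $P$ in their interiors, such that $f$ is a submersion near $C_0\times P'$. Write $C_0=H_1\cap\dots\cap H_m$, where $H_i=\{\operatorname{Re}\lambda_i\le b_i\}$ and $\lambda_i$ is a nonzero complex linear form on $\mathbf C^k$. Take a polydisc $E\supset C_0$ and put
$$C_i=E\cap H_{i+1}\cap\dots\cap H_m,\qquad C_m=E .$$

Let $f_{i-1}$ be any submersion near $C_{i-1}\times P'$. We apply lemma 3.1(i) with
$$\lambda=\lambda_i,\qquad K'=C_i\times P',\qquad \Delta=\lambda_i(C_{i-1}),$$
so that $K=C_{i-1}\times P'$. In linear coordinates on $\mathbf C^k$ whose last member is $\lambda_i$, each slice of $K$ is the product of a convex set in $\mathbf C^{k-1}$ with the polydisc $\{c\}\times P'$. The induction hypothesis therefore gives the required extendability. We conclude that $f_{i-1}$ is a uniform limit on $C_{i-1}\times P'$ of submersions $f_i$ defined near $C_i\times P'$.

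Starting from $f_0=f$, we reach a submersion near the polydisc $E\times P'$, and it is extendable by step 2. Thus $f$ is a uniform limit on $C_0\times P'$ of submersions defined on arbitrarily large balls. This completes the induction, and $k=n$ gives all compact convex sets.

*Step 4: entire maps.* Let $K\subset B_1\subset B_2\subset\cdots$, where the $B_j$ are closed concentric balls with strictly increasing radii tending to infinity. Approximate $f$ on $K$ by a submersion $f_1$ near $B_1$. Inductively, approximate $f_j$ on $B_j$ by a submersion $f_{j+1}$ near $B_{j+1}$.

Every holomorphic map sufficiently close to $f_j$ on $B_j$ is a submersion on $B_{j-1}$. So if the errors decrease fast enough, the sequence converges to an entire submersion which approximates $f$ on $K$. This proves (a). ♠

## 5. Submersions in thin tubes.

To verify condition (d) of theorem 1.4, we thicken a map $\mathbf C^q\to Y$ in $r=n-q$ new variables. The thickening must supply the directions which the differential misses along the critical set. The next lemma determines how many variables suffice. It is a case of the Forster–Ramspott bound [FoR] for the number of generators of a coherent sheaf, and we include the argument.

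We use two published results.

- The Oka principle for stratified bundles [F4, Theorem 5.4.4]. *Let $Z\to U$ be a holomorphic submersion onto a Stein manifold. Suppose that $U$ has a finite stratification by closed subvarieties, with smooth strata, such that $Z$ is a holomorphic fiber bundle with Oka fiber over each component of each stratum. Then every continuous section is homotopic to a holomorphic section.*
- A consequence of Hamm's theorem [H]. *If $X'$ is a closed subvariety of a Stein space $X$, then $H^i(X,X';\Gamma)=0$ for $i>\dim X$ and every abelian group $\Gamma$.*

**5.1 Lemma.** *Let $U\subset\mathbf C^q$ be an open ball, and let $A$ be a holomorphic map from $U$ to the $q\times q$ matrices which is transverse, for each $k$, to the manifold of matrices of corank $k$. If $r\ge q/2$, there is a holomorphic $q\times r$ matrix $\tau$ on $U$ such that $(A(z),\tau(z))$ has rank $q$ for every $z\in U$.*

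*Proof.* Let $X_k=\{z\in U\colon\operatorname{corank}A(z)\ge k\}$. By transversality, $X_k\setminus X_{k+1}$ is empty or a manifold of dimension $q-k^2$, and $\dim X_k\le q-k^2$. If $X_k\neq\emptyset$, then $k^2\le q\le2r$, and hence $k\le r$.

Let $Z$ be the open set of pairs $(z,\tau)$ such that $(A(z),\tau)$ has rank $q$. Over $X_k\setminus X_{k+1}$ it is a holomorphic fiber bundle with connected structure group and fiber
$$\mathbf C^{(q-k)r}\times\{\text{surjective linear maps }\mathbf C^r\to\mathbf C^k\}.$$
This fiber is complex homogeneous, so it is Oka. It therefore suffices to find a continuous section of $Z$.

We construct the section over $X_k$ by descending induction on $k$. A section over $X_{k+1}$ extends to a neighborhood of $X_{k+1}$, by Tietze's theorem and the openness of $Z$. Triangulate the pair $(X_k,X_{k+1})$, and restrict the section to a small closed regular neighborhood of $X_{k+1}$.

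The fiber is homotopy equivalent to the Stiefel manifold of $k$-frames in $\mathbf C^r$, which is simple and $2(r-k)$-connected. Write $\pi_i$ for its homotopy groups. By excision, the obstructions to extending the section over $X_k$ lie in the groups
$$H^{i+1}(X_k,X_{k+1};\pi_i),\qquad i\ge2(r-k)+1.$$
Such a group can be nonzero only if $2(r-k)+2\le q-k^2$. This inequality says $2r\le q-(k-1)^2-1$, which contradicts $2r\ge q$. So the section extends for every $k\ge1$.

Finally, $A$ is invertible off $X_1$, so any continuous extension from $X_1$ to $U$ is a section of $Z$. ♠

**5.2 Proposition.** *Let $Y$ be any complex manifold of dimension $q$, let $f\colon\mathbf C^q\to Y$ be holomorphic, and let $r\ge q/2$. On every closed ball in $\mathbf C^q\times\mathbf C^r$, the map $(z,w)\mapsto f(z)$ is a uniform limit of submersions defined near that ball.*

*Proof.* Let $L\subset\mathbf C^q\times\mathbf C^r$ be a closed ball, and let $U\subset\mathbf C^q$ be a bounded open ball which contains its projection. Lemma 2.3, applied over $\overline U$, gives a map $s(z,t)$ for $z$ near $\overline U$ and $t$ small. Put
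$$J(z,t)=(\partial_ts)^{-1}\partial_zs .$$

We first make the critical set generic. For a small vector $a\in\mathbf C^q$ and a small $q\times q$ matrix $b$, the map $z\mapsto s(z,a+bz)$ is close to $f$ on $U$. Its differential is $\partial_ts\cdot A_{a,b}(z)$, where
$$A_{a,b}(z)=J(z,a+bz)+b .$$
The map $(z,a,b)\mapsto A_{a,b}(z)$ is a submersion, as one sees by varying $b$ while keeping $z$ and $a+bz$ fixed. By Sard's theorem there are arbitrarily small $(a,b)$ for which $A=A_{a,b}$ satisfies the hypothesis of lemma 5.1. Fix such a pair, and let $\tau$ be the matrix given by that lemma.

For small $\delta>0$ define, near $L$,
$$F_\delta(z,w)=s\big(z,\ a+bz+\delta\,\tau(z)w\big).$$
Its graph over the $z$-variables lies in a tube of radius $O(\delta)$ around the graph of $z\mapsto s(z,a+bz)$. Its differential is
$$dF_\delta=\partial_ts\cdot\big(A_\delta(z,w),\ \delta\,\tau(z)\big),$$
where
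$$A_\delta(z,w)=J\big(z,a+bz+\delta\tau(z)w\big)+b+\delta\,\partial_z(\tau(z)w).$$
Dividing the last $r$ columns by $\delta$ does not change the rank. As $\delta\to0$, the matrix $(A_\delta,\tau)$ converges to $(A,\tau)$ uniformly near $L$, and the limit has rank $q$.

Hence $F_\delta$ is a submersion near $L$ for small $\delta$. It is as close to $f(z)$ on $L$ as we wish, provided we choose first $(a,b)$ and then $\delta$ small. ♠

## 6. Proof of theorem 1.1 and the corollaries.

*Proof of theorem 1.1.* Let $y\in Y$. Approximating a local parametrization of $Y$ by an entire map, and then translating the source, we obtain $f\colon\mathbf C^q\to Y$ with $f(0)=y$ and $df_0$ invertible. The map $h(z,w)=f(z)$ is a submersion near $0\in\mathbf C^n$.

Since $n-q\ge q/2$, proposition 5.2 shows that $h$ satisfies condition (d) of theorem 1.4. Condition (a) of that theorem is the desired conclusion. ♠

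As explained in sect. 1, corollary 1.2 now follows from [F2, Theorem 2.1].

*Proof of corollary 1.3.* The case $q=1$ is [F2, Corollary 2.8]. If $q\ge2$, then $n\ge2q-1\ge3q/2$, so $Y$ has Property $S_n$. In this range every continuous map is covered by a formal submersion, and the result follows; see [F2, Corollary 2.3].

For sharpness, [F1, Proposition 2.12] gives an $n$-dimensional Stein manifold with no submersion to $\mathbf C^{[(n+1)/2]+1}$. If $n\le2q-2$, that manifold has no submersion to $\mathbf C^q$. ♠

*Proof of corollary 1.5.* (i) As shown in sect. 4, Property $S_n$ implies condition (c) of theorem 1.4 for every $n\ge q$. Composing with a projection $\mathbf C^k\to\mathbf C^n$ gives (c) in dimension $k>q$, and hence Property $S_k$.

(ii) By Levi's theorem, the universal cover of the group is biholomorphic to $\mathbf C^a\times S$ with $S$ semisimple. The big Bruhat cell of $S$ is an open subset biholomorphic to $\mathbf C^b\times(\mathbf C^*)^c$. Exponentiating in the last $c$ variables, we get a locally biholomorphic map from $\mathbf C^q$ to the group. Its translates, composed with a projection $\mathbf C^n\to\mathbf C^q$, verify condition (c) of theorem 1.4. ♠

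*Proof of corollary 1.6.* Theorem 1.1 gives (a) $\Rightarrow$ (b), and theorem 1.4 gives (c) $\Rightarrow$ (b).

Assume (b). Let $f$ be a holomorphic map to $Y$ near a compact convex set $K\subset\mathbf C^m$. The map $s$ of lemma 2.3 is a submersion near $K\times\{0\}$. By adding variables on which it does not depend, we may assume that its source has dimension greater than $n$. By corollary 1.5(i) and theorem 1.4, $s$ is a uniform limit on $K\times\{0\}$ of entire maps. Their restrictions to $\mathbf C^m\times\{0\}$ approximate $f$. Thus (b) $\Rightarrow$ (a).

It remains to prove (a) $\Rightarrow$ (c). Cover $Y$ by compact sets $L_1,L_2,\dots$, each contained in a coordinate ball. We say that a holomorphic map *stably covers* $L_i$ on a closed ball $B$ if every holomorphic map sufficiently close to it on $B$ has $L_i$ in its image. By Rouché's theorem, for every $i$ and every $B\subset\mathbf C^n$ there is a submersion near $B$ which stably covers $L_i$. By theorem 1.1, some entire submersion $f_1$ stably covers $L_1$ on a ball $B_1$ centered at $0$.

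Suppose that an entire submersion $f_j$ stably covers $L_1,\dots,L_j$ on $B_j$. Choose a closed ball $B'$ disjoint from $B_j$, and a submersion $h$ near $B'$ which stably covers $L_{j+1}$. The set $B_j\cup B'$ is polynomially convex.

The surjective linear maps $\mathbf C^n\to T_yY$, $y\in Y$, form a connected manifold. Hence $(f_j,df_j)$ near $B_j$ and $(h,dh)$ near $B'$ extend to one formal submersion on $\mathbf C^n$. Corollary 1.2 gives an entire submersion $f_{j+1}$ close to $f_j$ on $B_j$ and to $h$ on $B'$. Let $B_{j+1}$ be a ball centered at $0$, of radius at least $j$, which contains $B_j\cup B'$ in its interior.

If the errors decrease fast enough, the maps $f_j$ converge to an entire submersion whose image contains every $L_i$. ♠
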